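\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\BC{{\mathbb C}}
\newcommand\BR{{\mathbb R}}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\eps{\varepsilon}
\newcommand\si{\sigma}
\newcommand\inv{^{-1}}

\begin{document}
\title[Logarithmic weights and mixed functions]
{Logarithmic weights and the Milnor fibration of non-degenerate mixed functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oka proved that a convenient strongly non-degenerate mixed function has
equivalent Milnor fibrations on small spheres and on tubes. We give a short
elementary proof. Every mixed function satisfies Euler's identity for the
weights $-\log|z_j|$, up to an error of the size of its largest monomial, and
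non-degeneracy lets us remove the error by a bounded change of the weights.
This produces Milnor's vector field directly, without the Curve Selection
Lemma. The proof needs neither convenience nor any condition on the
non-compact faces.
\end{abstract}
\maketitle

\section{Introduction}
Let $f:(\BC^n,O)\to(\BC,0)$ be a germ and put $V=f\inv(0)$. When $f$ is
holomorphic, Milnor's theorem \cite{Milnor} says that $f/|f|$ fibers the
complement of $V$ in a small sphere over the circle. This can fail for a
\emph{mixed function}, that is, a convergent series
\[
 f(z)=\sum_{\nu,\mu}c_{\nu,\mu}\,z^\nu\bar z^\mu .
\]
Oka showed that it holds if $f$ is convenient and strongly non-degenerate,
that $f$ then also has a fibration on a tube, and that the two fibrations are
equivalent \cite[Theorems 29, 33, 36]{Oka10}. For non-convenient functions he
reached the same conclusions under an extra condition on the non-compact faces
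of the Newton polygon, first super strong non-degeneracy
\cite[Theorem 52]{Oka10} and later local tameness \cite{Oka15}.

Oka's proof consists of five arguments with the Curve Selection Lemma
(Theorem 19 and Lemmas 28, 31, 34, 51 of \cite{Oka10}). The longest one
determines the sign of a coefficient in a linear relation among three gradient
vectors. The paper \cite{Oka15} replaces the last of the five and keeps the
others. There are also general results on the equivalence for real analytic
maps, through $d$-regularity \cite{CSS,CM} or through criteria for the
existence of Milnor's vector field \cite{AR,ART}. They take as hypotheses the
regularity properties which, for mixed functions, are supplied by Oka's lemmas.

The purpose of this paper is to replace these arguments by the construction of
one vector. Suppose first that $f$ is radially weighted homogeneous with
positive weights $p_j$. Then the Euler vector $(p_1z_1,\dots,p_nz_n)$ increases
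$\|z\|$ and $|f|$ and preserves $f/|f|$, so its flow carries the tube to the
sphere. For a general $f$ we let the weights depend on the point and take
$p_j=-\log|z_j|$. A monomial $M$ then has degree $-\log|M|$. Let $m$ be the
largest absolute value of a monomial of $f$. The degree of $M$ exceeds the
lowest degree by $\log(m/|M|)$, and
\[
 |M|\log(m/|M|)\le m .
\]
So Euler's identity holds with an error $O(m)$. By strong non-degeneracy, a
bounded complex change of the weights cancels such an error. The weights tend
to infinity at the origin, so the corrected vector still points outward.

In \S2 we prove the two estimates just described. In \S3 we construct the
vector and show that the nearby fibers are transverse to the spheres. In \S4
we deduce that \emph{every strongly non-degenerate mixed function has both
Milnor fibrations, and they are equivalent} (Theorem \ref{main}). This contains
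the theorems of \cite{Oka10,Oka15} mentioned above. Besides calculus and linear
algebra, we use only Dickson's lemma and standard facts on fiber bundles. In
\S5, which is not needed for Theorem \ref{main}, we show that the resolution
theorem of \cite{Oka10} also follows from \S2.

Several ingredients have earlier sources. Lemma \ref{lower} is a mixed version
of the known characterization of non-degeneracy by a lower bound for the
logarithmic gradient (see Yoshinaga \cite{Yoshinaga}), and its proof is the
usual description of the closure of a torus orbit by faces. The weights
$-\log|z_j|$ generate the rescaling $|z_j|\mapsto|z_j|^s$ of tropical geometry
(see \cite{Mikhalkin}). Pushing the tube to the sphere along a vector field is
Milnor's method \cite{Milnor}, which Oka also follows. To our knowledge, the new
points are the use of Lemma \ref{euler} to construct this field and the proof of
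Lemma \ref{nearby} without a tameness assumption.

We use the following notation, mostly that of \cite{Oka10}:
\begin{align*}
&B_r=\{z\in\BC^n\mid\|z\|\le r\},\quad S_r=\partial B_r,\quad K_r=V\cap S_r,\\
&D(\de)^*=\{\eta\in\BC\mid 0<|\eta|\le\de\},\quad
 S^1_\de=\{\eta\in\BC\mid|\eta|=\de\},\\
&E(r,\de)^*=B_r\cap f\inv(D(\de)^*),\quad
 \partial E(r,\de)^*=B_r\cap f\inv(S^1_\de),\\
&(v,z)=\textstyle\sum_j v_j\bar z_j,\quad u\cdot\al=\sum_j u_j\al_j,\quad
 |\al|=\sum_j\al_j .
\end{align*}

\section{Newton boundary and two estimates}
\subsection{Non-degenerate functions}
Throughout, $f$ is a mixed function with $f(O)=0$ and $f\not\equiv0$. Put
\[
 A=\{\nu+\mu\mid c_{\nu,\mu}\ne0\},\qquad
 c_\al=\sum_{\nu+\mu=\al}|c_{\nu,\mu}| .
\]
The Newton polygon $\Gamma_+(f)$ is the convex hull of $A+\BR_{\ge0}^n$. Its
compact faces, vertices included, are the sets on which a strictly positive
weight vector takes its minimum. Since $\Gamma_+(f)$ is a rational polyhedron,
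real and integer weight vectors give the same faces. The face function $f_\De$
is the sum of the terms of $f$ with $\nu+\mu\in\De$. The function $f$ is
\emph{convenient} if $A$ meets every coordinate axis.

\begin{Definition}[\cite{Oka10}]
We call $f$ \emph{strongly non-degenerate} if, for each compact face $\De$, the
real differential of $f_\De:\BC^{*n}\to\BC$ is onto at every point. We call $f$
\emph{non-degenerate} if this holds at every zero of $f_\De$ in $\BC^{*n}$.
\end{Definition}

Oka's definition of strong non-degeneracy also asks that $f_\De$ be surjective
when $\dim\De\ge1$. We shall not need this.

\subsection{Logarithmic weights}
Replacing $f(z)$ by $af(bz)$ with small $a,b>0$ changes neither the hypotheses
nor the conclusions of our theorems. So we assume
\begin{equation}\label{norm}
 \sum_{\al\in A}c_\al\le\sum_{\al\in A}|\al|\,c_\al\le1
\end{equation}
and work in the open unit ball. By Dickson's lemma there is a finite set
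$A_0\subset A$ such that every element of $A$ is componentwise at least some
element of $A_0$. Hence
\[
 m(z):=\max_{\al\in A}|z^\al|=\max_{\al\in A_0}|z^\al|
\]
is continuous, and $|f|\le m<1$. At a point with $m(z)>0$ we put
\[
 L(z)=-\log m(z)>0,\qquad P(z)=(p_1,\dots,p_n),\quad p_j=-\log|z_j|,
\]
with the convention that $p_j=0$ if $z_j=0$. For $\al\in A$ with $z^\al\ne0$,
\begin{equation}\label{ratio}
 |z^\al|/m(z)=e^{-(P(z)\cdot\al-L(z))},\qquad P(z)\cdot\al-L(z)\ge0 .
\end{equation}
The \emph{logarithmic differential} of $f$ at $z$ is the $\BR$-linear map
$D_zf:\BC^n\to\BC$ given by
\begin{equation}\label{D}
 D_zf(u)=df_z(u_1z_1,\dots,u_nz_n)
 =\sum_{\nu,\mu}(u\cdot\nu+\bar u\cdot\mu)\,c_{\nu,\mu}\,z^\nu\bar z^\mu ,
\end{equation}
where $df_z$ is the real differential. The first estimate needs no
non-degeneracy.

\begin{Lemma}[Approximate Euler identity]\label{euler}
If $m(z)>0$, then
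\[
 |D_zf(P(z))-L(z)f(z)|\le m(z).
\]
\end{Lemma}
\begin{proof}
Put $t_\al=P(z)\cdot\al-L(z)$. By \eqref{D}, the difference is
$\sum t_{\nu+\mu}\,c_{\nu,\mu}z^\nu\bar z^\mu$. By \eqref{ratio}, its absolute
value is at most $m(z)\sum c_\al t_\al e^{-t_\al}$, summed over the $\al\in A$
with $z^\al\ne0$. Now use $te^{-t}\le1/e$ and \eqref{norm}.
\end{proof}

\subsection{A lower bound for the logarithmic differential}
For an $\BR$-linear map $T:\BC^n\to\BC$, let $\si(T)$ be the radius of the
largest disc about $0$ contained in $T(B_1)$. This is the smaller singular value
of $T$. It is continuous in $T$, and positive exactly when $T$ is onto. We use
the following fact twice.

\smallskip\noindent
$(*)$ \emph{If each member of a family of linear forms on $\BR^{n+1}$ converges
along a sequence, then the sequence converges modulo their common kernel.}

\smallskip\noindent
Indeed, finitely many of the forms are coordinates on the quotient space.

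\begin{Lemma}\label{lower}
There is a constant $C>0$ such that, near the origin,
\begin{enumerate}
\item $m(z)\le C\,\si(D_zf)$ if $f$ is strongly non-degenerate;
\item $m(z)\le C\,(\si(D_zf)+|f(z)|)$ if $f$ is non-degenerate.
\end{enumerate}
\end{Lemma}
\begin{proof}
If (1) fails, there is a sequence $z^{(k)}\to O$ with
$\si(D_{z^{(k)}}f)/m(z^{(k)})\to0$. By continuity we may take it in $\BC^{*n}$.
Write $m_k,P_k,L_k$ for the values of $m,P,L$ at $z^{(k)}$. After passing to a
diagonal subsequence, $z^{(k)}_j/|z^{(k)}_j|$ has a limit $\omega_j$ for each
$j$, and $P_k\cdot\al-L_k$ has a limit in $[0,\infty]$ for each $\al\in A$. Let
$S\subset A$ be the set where this limit is finite. It is not empty, because for
each $k$ we have $P_k\cdot\al=L_k$ for some $\al$ in the finite set $A_0$.

We claim that $S=A\cap\De$ for a compact face $\De$. By $(*)$ we can write
\[
 (P_k,L_k)=(P_k',L_k')+(Q,l)+o(1),\qquad
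 P_k'\cdot\al=L_k'\quad(\al\in S),
\]
with a fixed $(Q,l)=(q_1,\dots,q_n,l)$. All entries of $P_k'$ tend to $+\infty$,
and so does $P_k'\cdot\al-L_k'$ for $\al\in A\setminus S$. Fix $k$ so large that
$P_k'$ is strictly positive and $P_k'\cdot\al>L_k'$ on $A_0\setminus S$. Then
$P_k'\cdot\al\ge L_k'$ on $A_0$, and hence $P_k'\cdot\al>L_k'$ on
$A\setminus A_0$. Thus $P_k'$ takes its minimum on $A$ exactly along $S$, which
proves the claim.

Define $w\in\BC^{*n}$ by $w_j=e^{-q_j}\omega_j$. By \eqref{ratio}, for
$\nu+\mu\in A$ the value of $z^\nu\bar z^\mu/m(z)$ at $z^{(k)}$ is bounded by
$1$. It tends to $e^l w^\nu\bar w^\mu$ if $\nu+\mu\in S$, and to $0$ otherwise.
By \eqref{norm}, \eqref{D} and dominated convergence,
\[
 D_{z^{(k)}}f/m_k\to e^l\,D_wf_\De,\qquad f(z^{(k)})/m_k\to e^lf_\De(w).
\]
So $\si(D_wf_\De)=0$ and $w$ is a critical point of $f_\De$, a contradiction.
If (2) fails, we can choose the sequence so that also $f(z^{(k)})/m_k\to0$. The
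critical point $w$ is then a zero of $f_\De$, again a contradiction.
\end{proof}

\section{Transversality}
Let $f$ be strongly non-degenerate. Fix $C$ as in Lemma \ref{lower}(1), and an
open ball $U=\{\|z\|<R\}$ on which that estimate holds, with $R\le e^{-C}$. For
$z\in U$ we then have
\begin{gather}
 -\log|z_j|>C\quad\text{whenever } z_j\ne0,\label{large}\\
 |\zeta|\le m(z)\ \Longrightarrow\
 \zeta=D_zf(u)\ \text{for some $u$ with }\|u\|\le C.\label{solve}
\end{gather}
We call a vector $v$ at $z$ \emph{outward} if $\Re(v,z)>0$.

\subsection{The corrected Euler vector}
\begin{Lemma}\label{key}
Let $z\in U$ and $m(z)>0$; this holds in particular for $z\in U\setminus V$.
Then $df_z$ is onto, and there is an outward vector $v$ with $df_z(v)=f(z)$.
\end{Lemma}
\begin{proof}
The first assertion follows from \eqref{solve}. Write $P=P(z)$ and $L=L(z)$. By
Lemma \ref{euler} and \eqref{solve}, there is $u$ with $\|u\|\le C$ and
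$D_zf(P+u)=Lf(z)$. Put $v_j=(p_j+u_j)z_j/L$. Then $df_z(v)=f(z)$, and by
\eqref{large},
\[
 L\,\Re(v,z)=\sum_j(p_j+\Re u_j)|z_j|^2>0.\qedhere
\]
\end{proof}

\subsection{The nearby fibers}
Consider the map $G(z)=(f(z),\|z\|)\in\BC\times\BR$. At a point $z\ne O$ where
$df_z$ is onto, $G$ is a submersion if and only if $\ker df_z$ contains an
outward vector.

\begin{Lemma}\label{nearby}
Let $a\in V\cap U$, $a\ne O$. Then $G$ is a submersion at all points of
$U\setminus V$ sufficiently close to $a$.
\end{Lemma}
\begin{proof}
If $m(a)>0$, Lemma \ref{key} gives an outward vector in $\ker df_a$. So $G$ is a
submersion at $a$, and hence near $a$. For a convenient $f$ this is the only
case.

Let $m(a)=0$, and suppose that $z^{(k)}\to a$ are critical points of $G$ outside
$V$. Write $m_k,P_k,L_k$ as before, so that $L_k\to\infty$. After passing to a
subsequence, $|z^\al|/m(z)$ converges along $z^{(k)}$ for each $\al\in A$. Let
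$S$ be the set of those $\al$ for which the limit is positive, and write this
limit as $e^{-t_\al}$ with $t_\al\ge0$. Put $I=\{j\mid a_j\ne0\}$. The linear
forms
\[
 (P,L)\mapsto P\cdot\al-L\quad(\al\in S),\qquad (P,L)\mapsto p_j\quad(j\in I)
\]
converge along $(P_k,L_k)$. By $(*)$, this sequence converges modulo their
common kernel $N$. Since $L_k$ diverges, the last coordinate is not identically
zero on $N$. The limit therefore has a representative of the form $(Q,0)$. In
other words, there is $Q=(q_1,\dots,q_n)\in\BR^n$ with
\[
 Q\cdot\al=t_\al\quad(\al\in S),\qquad q_j=-\log|a_j|\quad(j\in I).
\]
We repeat the proof of Lemma \ref{key} with these weights. By \eqref{norm},
\eqref{D} and dominated convergence,
\[
 \limsup_{k\to\infty}\,|D_{z^{(k)}}f(Q)|/m_k
 \le\sum_{\al\in S}c_\al t_\al e^{-t_\al}\le1/e<1 .
\]
For large $k$, \eqref{solve} gives $u^{(k)}$ with $\|u^{(k)}\|\le C$ and
$D_{z^{(k)}}f(Q+u^{(k)})=0$. The vector $v^{(k)}$ with entries
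$(q_j+u^{(k)}_j)z^{(k)}_j$ lies in $\ker df_{z^{(k)}}$, and
\[
 \Re(v^{(k)},z^{(k)})\ge\sum_j(q_j-C)|z^{(k)}_j|^2
 \longrightarrow\sum_{j\in I}(-\log|a_j|-C)|a_j|^2 .
\]
The limit is positive by \eqref{large}. So $v^{(k)}$ is outward for large $k$,
and $z^{(k)}$ is not a critical point of $G$. This is a contradiction.
\end{proof}

\section{Milnor fibration}
We use two standard facts. The first is Ehresmann's theorem: a proper submersion
from a manifold with boundary to a manifold without boundary, whose restriction
to the boundary is also a submersion, is a smooth locally trivial fibration. The
second is that the pull-backs of such a fibration by homotopic maps are
isomorphic.

\begin{Theorem}\label{main}
Let $f$ be a strongly non-degenerate mixed function, not necessarily convenient,
and put $\varphi=f/|f|$. There is $r_0>0$ with the following property. For each
$r_1\in(0,r_0]$ there is $\de_0>0$ such that, for $r_1\le r\le r_0$ and
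$0<\de\le\de_0$, the following hold.
\begin{enumerate}
\item The maps $f:E(r,\de)^*\to D(\de)^*$ and $f:\partial E(r,\de)^*\to S^1_\de$
are smooth locally trivial fibrations. Their isomorphism classes are independent
of $r$ and $\de$.
\item The map $\varphi:S_r\setminus K_r\to S^1$ is a smooth locally trivial
fibration.
\item The fibrations on the tube and on the sphere are equivalent. Precisely,
there are diffeomorphisms
\[
 \partial E(r,\de)^*\cong S_r\cap\{|f|\ge\de\},\qquad
 \partial E(r,\de)^*\setminus S_r\cong S_r\setminus K_r
\]
which preserve $\varphi$.
\end{enumerate}
\end{Theorem}

The two diffeomorphisms in (3) express the equivalence for the compact and for
the open Milnor fibers respectively.

\begin{proof}
Take any $r_0\in(0,R)$, and an open interval $J\supset[r_1,r_0]$ whose closure
lies in $(0,R)$. By Lemma \ref{nearby} and the compactness of
$\{\|z\|\in\bar J\}$, there is $\eps>0$ such that $G$ is a submersion on
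$\{\|z\|\in J,\ 0<|f|<\eps\}$. Put $\de_0=\eps/2$ and
$\Omega=\{\eta\in\BC\mid0<|\eta|<\eps\}$.

\smallskip\noindent\emph{The fibration on the tube.}
Consider the proper map
\[
 \{(z,r)\mid r\in J,\ \|z\|\le r,\ f(z)\in\Omega\}\to\Omega\times J,
 \qquad(z,r)\mapsto(f(z),r).
\]
It is a submersion by Lemma \ref{key}, and on the boundary $\|z\|=r$ it is the
submersion $G$. So it is a locally trivial fibration. After rescaling the base,
the maps in (1) are its pull-backs to $D(1)^*$ and $S^1$ by
$\eta\mapsto(\de\eta,r)$. Different pairs $(r,\de)$ give homotopic maps. This
proves (1).

\smallskip\noindent\emph{The equivalence.}
Since $f$ is a submersion on $U\setminus V$, each vector of Lemma \ref{key}
extends locally to a smooth outward field $X$ with $df(X)=f$. Both conditions
are convex, so a partition of unity gives such a field on all of $U\setminus V$.
Along its trajectories, $\|z(t)\|$ increases strictly and $f(z(t))=e^tf(z(0))$.
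In particular $\varphi$ is constant.

The set $Z=B_r\cap\{|f|\ge\de\}$ is compact in $U\setminus V$. A trajectory
starting on $\partial E(r,\de)^*$ must leave $Z$, as $f$ is bounded there, and it
can do so only through $S_r$. Conversely, the backward trajectory from
$z\in S_r\cap Z$ stays in $Z$ for the time $\log(|f(z)|/\de)$ and then lies on
$\partial E(r,\de)^*$. These two maps are inverse to each other. They are smooth
because $X$ is transverse to $S_r$ and to $\{|f|=\de\}$. This gives the first
diffeomorphism in (3), which restricts to
\[
 \partial E(r,\de)^*\setminus S_r\cong S_r\cap\{|f|>\de\}.
\]

Next, $f:S_r\cap f\inv(\Omega)\to\Omega$ is a proper submersion. Lifting the
radial field of $\Omega$ identifies its source with
$(S_r\cap\{|f|=\de\})\times(0,\eps)$, in such a way that $|f|$ is the second
coordinate and $\varphi$ depends only on the first. Apply to the second
coordinate a diffeomorphism $(\de,\eps)\to(0,\eps)$ which is the identity near
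$\eps$, and extend by the identity where $|f|\ge\eps$. We get a diffeomorphism
$S_r\cap\{|f|>\de\}\cong S_r\setminus K_r$ preserving $\varphi$. This proves (3).

\smallskip\noindent\emph{The fibration on the sphere.}
The fibration of $\partial E(r,\de)^*$ stays locally trivial when its boundary
$\partial E(r,\de)^*\cap S_r$ is removed. So (2) follows from (1) and (3).
\end{proof}

\begin{Remark}
Suppose also that $f$ is radially weighted homogeneous with strictly positive
weights $q_j$, as in \cite[Theorem 37]{Oka10}. Each orbit
$t\mapsto(t^{q_1}z_1,\dots,t^{q_n}z_n)$, $t>0$, outside $V$ meets each of $S_r$
and $f\inv(S^1_\de)$ once and transversely, and $\varphi$ is constant on it.
Hence the global fibration $f:f\inv(S^1_\de)\to S^1_\de$ is isomorphic to the one
in (2). This is the supplement on global fibrations in
\cite[Theorem 52]{Oka10}.
\end{Remark}

\begin{Remark}
Theorem \ref{main} applies to $z_1|z_2|^2$ and $z_1(z_2+z_3^2)\bar z_2$. These
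examples, due to Tib\u ar and Parusi\'nski, are strongly non-degenerate but not
locally tame, and they fail Thom's $a_f$-condition \cite[\S3]{Oka15}.
\end{Remark}

\section{Resolution of the singularities}
Let $f$ be convenient and non-degenerate, and put
$d(P)=\min_{\al\in A}P\cdot\al$. We recall the construction of
\cite[\S4]{Oka10}. Take a regular simplicial subdivision of the dual Newton
diagram whose vertices are strictly positive or are standard basis vectors. The
associated toric modification has a chart $(w_1,\dots,w_n)$ for each maximal cone
$(P_1,\dots,P_n)$, in which $z^\al=\prod_jw_j^{P_j\cdot\al}$. The matrix with
columns $P_j$ is unimodular, and some $\beta\in A$ satisfies
$P_j\cdot\beta=d(P_j)$ for all $j$. The exceptional divisors are the sets
$\{w_j=0\}$ with $P_j$ strictly positive.

Let $\Phi:Y\to\BC^n$ be the composite of this modification with the real or the
polar blowing up along the exceptional divisors. Take $y\in\Phi\inv(O)$, and
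number the $P_j$ so that the exceptional divisors through $y$ are those with
$j\le s$. Near $y$ the manifold $Y$ has coordinates $x_j,\theta_j$ $(j\le s)$ and
$w_j$ $(j>s)$, where $w_j=x_je^{i\theta_j}$ for $j\le s$. Here $x_j$ is real, and
$x_j\ge0$ in the polar case. Put $x^d=\prod_{j\le s}x_j^{d(P_j)}$. Dilations lift
to $Y$, so we may keep the normalization \eqref{norm}.

Theorems 24 and 25 of \cite{Oka10} say that $\Phi$ is a resolution of $f$ with
multiplicities $d(P_j)$. This amounts to the following normal form.

\begin{Theorem}
Near $y$ we have $f\circ\Phi=x^dF$ with $F$ real analytic. If $F(y)=0$, then
$x_1,\dots,x_s,\Re F,\Im F$ are part of a coordinate system at $y$.
\end{Theorem}
\begin{proof}
The pull-back of each monomial of $f$ is divisible by $x^d$, which gives $F$. For
$j>s$, either $w_j(y)\ne0$, or $P_j$ has a zero entry and then $d(P_j)=0$ by
convenience. Hence $m(z)\ge|z^\beta|\ge c\,|x^d|$ near $y$, for some $c>0$.

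For $u\in\BC^n$ write $u=\sum_j\lambda_jP_j$. The flow $z_j\mapsto e^{tu_j}z_j$
reads $w_j\mapsto e^{t\lambda_j}w_j$ in the chart. So its generator lifts to an
analytic vector field $\xi_u$ near $y$, with $\xi_ux_j=(\Re\lambda_j)x_j$ and
$\xi_u\theta_j=\Im\lambda_j$. Therefore
\[
 D_zf(u)=\xi_u(x^dF)=x^d\Bigl(\xi_uF+F\sum_{j\le s}d(P_j)\,\Re\lambda_j\Bigr).
\]
Suppose $F(y)=0$. Divide the inequality of Lemma \ref{lower}(2) by $|x^d|$ and
let the point tend to $y$. We find that $u\mapsto(\xi_uF)(y)$ maps onto $\BC$.
Since $\xi_ux_j$ vanishes at $y$ for all $u$ and $j\le s$, the differentials of
$x_1,\dots,x_s,\Re F,\Im F$ are independent at $y$.
\end{proof}

\end{document}
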